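# Closed-form amplitude equations and the saddle-node line of periodic patterns in a strongly driven ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dissipative Landau–Lifshitz equation in 1+1 dimensions for a uniaxial ferromagnet in a rotating transverse field. The soft-mode amplitude equation is obtained in closed form, and is carried to fifth order where the bifurcation changes from super- to subcritical. The fifth-order terms saturate the instability at every driving amplitude, even when the wavenumber is free to adjust. This proves a conjecture of Matthäus and Sauermann: a line of saddle-node bifurcations of periodic patterns emerges from the degenerate point. Whenever the soft mode is the first instability, patterns that are spectrally stable on the infinite line exist up to this saddle-node line. Where a supercritical soft mode meets a supercritical hard mode, the two coupling coefficients always have opposite signs. The two pure states are therefore connected by a mixed state and are never bistable.

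## 1 Introduction

Matthäus and Sauermann [1], building on the homogeneous analysis in [2], showed that a transversally driven ferromagnet has soft-mode and hard-mode instabilities. They derived the third-order amplitude equations and evaluated the coefficients numerically at one value of the damping. On the soft-mode line they found a point where the cubic coefficient vanishes. They left open whether higher orders stabilize the pattern there, judging the calculation impracticable. From simulations they conjectured a line of saddle-node bifurcations of periodic states. They also left open the outcome of the competition between the two modes.

The general theory of such degenerate points is due to Eckhaus and Iooss [3]; see also [4]. The work closest to ours is that of Just, Matthäus and Sauermann [5], who gave formulas for the fifth-order coefficients of an arbitrary equation. They showed that a saturating quintic term is not sufficient. If the nonlinear gradient terms are too large, no saddle-node line bounds the patterns. Which case occurs depends on the model. For activator–inhibitor systems a corresponding sign was determined in [6].

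For the ferromagnet, the linear stability of uniform precession is well understood [7]. Nonlinear studies treat domains far above threshold [8], axially symmetric problems [9], and interacting modes in confined samples [10]. We know of no work that settles the questions of [1].

We settle them for all parameter values, using coordinates in which the expansion can be done by hand. Results 1–3 below concern the Landau–Lifshitz equation itself and not only its truncations. The calculations are collected in appendix A.

## 2 Equation of motion

We use the model and units of [1]. With damping $\Gamma>0$ and $G=1+\Gamma^2$, the equation for the unit vector $\mathbf S$ in the rotating frame is

$$
\frac1G(\Gamma\,\partial_t\mathbf S+\mathbf S\times\partial_t\mathbf S)=\partial_x^2\mathbf S+(\delta+aS_z)\mathbf e_z+h\,\mathbf e_x-\gamma\,\mathbf e_z\times\mathbf S-\Lambda\mathbf S .\tag{1}
$$

Here $h>0$ is the driving amplitude, $\delta=h_z-\omega/G$ the detuning, and $\gamma=\omega\Gamma/G>0$. The anisotropy is $a=+1$ (easy axis) or $a=-1$ (easy plane). The multiplier $\Lambda$ enforces $|\mathbf S|=1$.

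## 3 Spatially homogeneous solutions

Write a fixed point as $\mathbf S_0=(s\cos\varphi,s\sin\varphi,c)$, with $s=\sin\theta$ and $c=\cos\theta$. Put $\nu=h\cos\varphi/s$. The fixed point conditions are $h\sin\varphi=-\gamma s$ and

$$
\delta=(\nu-a)c,\qquad h^2=s^2(\nu^2+\gamma^2).\tag{2}
$$

As in the theory of P-modes [7], we treat $(\nu,\gamma,c)$ as the independent parameters.

The linear coefficients of [1] become $g_1=\nu-as^2/2$, $g_2=\gamma c$ and $g_3^2+g_4^2=s^4/4$. A soft mode with wavenumber $q$ therefore occurs exactly when

$$
c>0,\qquad q^2=\frac{as^2}{2}-\nu>0,\qquad \gamma=\gamma_c:=\frac{s^2}{2c}.
$$

Near this surface we keep this definition of $q$ and introduce

$$
\kappa=\frac{as^2}{2q^2},\quad \mu=\kappa\Big(1-\frac{\gamma}{\gamma_c}\Big),\quad \beta=\frac{as(c+\gamma)}{\sqrt2\,q^2},
$$

$$
b=\frac{c-\gamma}{c+\gamma},\quad d=\beta^{-2},\quad n=\frac{ad\,(c^2-s^2/2)}{q^2}.
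$$

Let $\mathbf S=u\,\mathbf e_\theta+v\,\mathbf e_\varphi+(1-m)\mathbf S_0$ and $\zeta=-su-cm$. The right-hand side of (1) has the components

$$
\begin{aligned}
&\partial_x^2u-as\zeta+\gamma cv-\Lambda u,\\
&\partial_x^2v+\gamma sm-\gamma cu-\Lambda v,\\
&-\partial_x^2m+\nu+ac\zeta+\gamma sv-\Lambda(1-m).
\end{aligned}
$$

Now set

$$
P=\frac{\beta(u-av)}{\sqrt2},\quad R=\frac{\beta(u+av)}{\sqrt2},\quad M=\beta^2m,\quad \Lambda=\nu+q^2\ell .
$$

We measure $x$ in units of $1/q$, write $D=1+\partial_x^2$, and denote by a dot the derivative with respect to $\tau=aGq^2t$. Note that $\tau$ runs backwards for $a=-1$. Equation (1) becomes, without approximation,

$$
\begin{aligned}
a\Gamma\dot P-\dot R+d(M\dot R-R\dot M)&=DP+(2\kappa-\mu)R+bM-\ell P,\\
a\Gamma\dot R+\dot P-d(M\dot P-P\dot M)&=DR+\mu P+M-\ell R,
\end{aligned}\tag{3}
$$

where $M$ and $\ell$ are determined by

$$
\begin{aligned}
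2M-dM^2&=P^2+R^2,\\
(1-dM)\,\ell&=-P-bR-(dD+n)M+d\,(a\Gamma\dot M-P\dot R+R\dot P).
\end{aligned}\tag{4}
$$

At the threshold $\mu=0$,

$$
b=\frac{3c^2-1}{1+c^2}\in(-1,1),\qquad d=\frac{1-b^2}{4\kappa^2},\qquad n=\frac{b(1+b)}{2\kappa},\tag{5}
$$

$$
h^2=\frac{s^6}{4}\Big[\frac1{c^2}+\Big(1-\frac1\kappa\Big)^2\Big].\tag{6}
$$

## 4 Stability analysis

For perturbations $e^{\lambda\tau+ikx}$ we have $D=1-k^2$, and (3) gives

$$
G\lambda^2+2(\kappa-\mu-a\Gamma D)\lambda+D^2-\mu(2\kappa-\mu)=0.\tag{7}
$$

The soft mode has $k=1$ and $(P,R)\propto(1,0)$. Its eigenvalue is $\lambda\simeq\mu-2(k-1)^2/\kappa$.

At $\mu=0$ all other modes are damped if and only if $|\kappa|>\Gamma$. The codimension-2 point is $\mu=0$, $\kappa=a\Gamma$. There the homogeneous mode has $\lambda=\pm i/\sqrt G$, and nearby its real part is $\mu_b=(a\Gamma-\kappa+\mu)/G$.

For $\mu=k=0$, eq. (7) has no zero root. The fixed point therefore depends analytically on $(\delta,\gamma,h)$, and $(\mu,\kappa,c)$ are local coordinates in the physical parameter space.

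## 5 Amplitude equations

### 5.1 Soft-mode instability

For $P=Ae^{ix}+\text{c.c.}+\dots$, appendix A.1 gives

$$
\dot A=\mu A+\frac2\kappa\,\partial_x^2A-r_a|A|^2A,
$$

$$
r_a=\frac{19}{9}(\kappa_*-\kappa),\qquad \kappa_*=\frac{15}{38}(3+b)=\frac{15}{19}\,\frac{1+3c^2}{1+c^2}.\tag{8}
$$

The bifurcation is supercritical if $ar_a>0$.

**Result 1.** *For $a=-1$ the soft-mode bifurcation is always subcritical. For $a=+1$ it is supercritical if $\kappa<\kappa_*$ and subcritical if $\kappa>\kappa_*$. In this case there is exactly one degenerate point for each $h>0$, and its position in the $\delta$-$\gamma$ plane does not depend on $\Gamma$.*

Since $\kappa$ has the sign of $a$, only the last sentence needs proof. Put

$$
\phi=1-\frac1{\kappa_*}=\frac{26c^2-4}{15(1+3c^2)} .
$$

Then $|\phi|\le 11/30$, and the derivative of $\phi$ with respect to $c^2$ is $38/[15(1+3c^2)^2]$. The derivative of $\phi^2$ is thus less than $2/(1+3c^2)^2<c^{-4}$. By (6), $h$ has a negative derivative along the curve $\kappa=\kappa_*(c)$, and it falls from $\infty$ to $0$. None of these formulas contains $\Gamma$. ∎

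For $h=0.1$ one finds $c\simeq0.838$ and $(\delta,\gamma)\simeq(-0.80,0.18)$. This is the point found numerically in fig. 4 of [1].

### 5.2 Degenerate soft-mode instability

Let $a=+1$. By a *pattern* we mean a nonconstant stationary periodic solution close to $\mathbf S_0$, with wavenumber $k=\sqrt{1+\eta}$ close to 1. Write the first harmonic of $P$ as $6\sqrt I\cos kx$.

Appendix A.1 shows that, up to translation, the patterns correspond one to one to the solutions with $I>0$ of an analytic equation $\mu=f(I,\eta)$. By appendix A.2,

$$
2\kappa f=38\kappa(\kappa_*-\kappa)I+(\eta-\eta_*I)^2+\Delta I^2+O_3 .\tag{9}
$$

The remainder is of third order in $(I,\eta,\kappa-\kappa_*)$ and at least quadratic in $(I,\eta)$. In terms of $y=\kappa_*/15\in(\frac1{19},\frac2{19})$,

$$
\eta_*=45-285y-1740y^2-\tfrac92d+\tfrac{27}2n,
$$

$$
\frac\Delta9=17-377y+1363y^2+68172y^3-123100y^4+\frac{(2-19y)(19y-1)(3+158y)}{5y}.\tag{10}
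$$

The decisive fact is that **$\Delta>0$ along the entire degenerate curve.** The last term of (10) is positive. Also $68172-123100y>55000$ and $y>1/19$, so the cubic and quartic terms together exceed $2800y^2$. Hence

$$
\Delta/9>17-377y+4163y^2>8 .
$$

The corresponding amplitude equation is

$$
\begin{aligned}
2\kappa\dot A={}&2\kappa(\mu-r_a|A|^2)A+4\,\partial_x^2A-\frac{\Delta+\eta_*^2}{81}|A|^4A\\
&+i\big(\chi-\tfrac49\eta_*\big)|A|^2\partial_xA+i\chi A^2\partial_x\bar A,
\end{aligned}\tag{11}
$$

with $\chi=\frac23(1+b)-2(d+n)$. The inequality $\Delta>0$ says both that the quintic term saturates and that the gradient terms obey the bound in eq. (51) of [5]. The codimension-3 transition described there therefore never occurs in this ferromagnet.

Equation (11) is a formal multiple-scale result. The following statement rests only on the exact equation (9).

**Result 2.** *The following holds near every degenerate point, that is, for every $h>0$.*

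*(i) For $\kappa\le\kappa_*$, patterns exist precisely when $\gamma<\gamma_c$. For $\kappa>\kappa_*$, they exist precisely when $\gamma\le\gamma_{sn}$, where*

$$
\gamma_{sn}=\gamma_c\Big[1+\frac{361}{2\Delta}(\kappa-\kappa_*)^2+O\big((\kappa-\kappa_*)^3\big)\Big].\tag{12}
$$

*For $\gamma_c<\gamma<\gamma_{sn}$ there is a band of wavenumbers with two patterns for each interior wavenumber. The two merge in nondegenerate saddle-node bifurcations at the band edges. The band shrinks to a point at $\gamma_{sn}$.*

*(ii) Let $\Gamma<\kappa_*$, so that the soft mode is the first instability; this holds for all $h$ if $\Gamma\le15/19$. Then the smaller pattern of each pair is unstable. The larger is linearly stable, modulo translations, against perturbations of its own period. Throughout the interior of the existence region, the pattern with the largest $I$ is spectrally stable on the infinite line.*

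To prove (i), note that $\Delta>0$ makes $f$ strictly convex in $(I,\eta)$ near the degenerate point. The function $\hat f(I)=\min_\eta f(I,\eta)$ is therefore analytic and strictly convex, with

$$
\hat f(0)=0,\qquad \hat f'(0)=19(\kappa_*-\kappa),\qquad \hat f''(0)=\Delta/\kappa_*+O(\kappa-\kappa_*).
$$

For $\kappa\le\kappa_*$ it increases on $I>0$. For $\kappa>\kappa_*$ it has a minimum at a positive $I$, of value

$$
\mu_{sn}=-\frac{361\,\kappa_*}{2\Delta}(\kappa-\kappa_*)^2+O\big((\kappa-\kappa_*)^3\big).
$$

Since $\gamma/\gamma_c=1-\mu/\kappa$, this gives (12).

For $\mu_{sn}<\mu<0$ the level set $f=\mu$ is a closed convex curve. It lies in $I>0$ because $f(0,\eta)\ge0$. At its extreme wavenumbers $\partial_If=0$ and $\partial_I^2f>0$, which is a nondegenerate saddle-node. This proves (i). Part (ii) is proved in appendix A.3. ∎

By section 5.1, $(\mu,\kappa-\kappa_*,h)$ are also local coordinates. In each plane $h=\text{const}$, eq. (12) is thus a line leaving the soft-mode line tangentially at the degenerate point. It is the line conjectured in [1]. Between the two lines a stable pattern coexists with the stable homogeneous state.

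### 5.3 Codimension-2 bifurcation

Let $\kappa=a\Gamma$ and $\lambda=i/\sqrt G$, and write

$$
(P,R)=Ae^{ix}(1,0)+Be^{\lambda\tau}(1-\kappa\lambda,\lambda)+\text{c.c.}+\dots
$$

For solutions of period $2\pi$, the intensities $I_a=|A|^2$ and $I_b=|B|^2$ obey, to leading order,

$$
\dot I_a=2I_a(\mu-r_aI_a-s_aI_b),\qquad \dot I_b=2I_b(\mu_b-s_bI_a-r_bI_b).\tag{13}
$$

The coefficient $s_b$ is called $s_{bR}$ in [1]. Put $z=2c^2/s^2=(1+b)/(1-b)$ and $H=1+5\Gamma^2$. Appendix A.4 gives

$$
r_b=\frac{X}{2G^2(1+z)^2},\qquad s_a=\frac{2Y}{GH(1+z)^2},\qquad s_b=-\frac{Z}{GH(1+z)^2},\tag{14}
$$

with

$$
\begin{aligned}
X={}&-4(1-\kappa)^2(1-2\kappa+2\kappa^2)z^2+2(6-9\kappa+4\kappa^2+10\kappa^3-6\kappa^4)z+4\kappa^2(3-\kappa^2),\\[2pt]
Y={}&(-3+10\kappa-13\kappa^2+4\kappa^3+10\kappa^4-6\kappa^5)z^2\\
&+(\kappa^{-1}+3+3\kappa+9\kappa^2+10\kappa^3+18\kappa^4-12\kappa^5)z\\
&+4\kappa+8\kappa^2+6\kappa^3+8\kappa^4-6\kappa^5,\\[2pt]
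Z={}&(2+4\kappa+14\kappa^2-4\kappa^3+20\kappa^4-8\kappa^5)z^2\\
&+(\kappa^{-1}+2+\kappa+16\kappa^2-4\kappa^3+30\kappa^4-16\kappa^5)z\\
&+2+2\kappa+12\kappa^2+2\kappa^3+10\kappa^4-8\kappa^5 .
\end{aligned}
$$

For $\Gamma=0.1$ the positive zero of $X$ is $z\simeq3.89$ for $a=+1$ and $z\simeq2.36$ for $a=-1$. By (2) and (6), these correspond to $(h,\delta,\gamma)\simeq(0.90,-2.05,0.21)$ and $(1.72,-1.12,0.31)$. Both agree with fig. 8 of [1].

**Result 3.** *Whenever both bifurcations are supercritical at the codimension-2 point, $s_a>0>s_b$.*

By Result 1 the hypothesis forces $a=+1$ and $0<\kappa<30/19<8/5$. In this range

$$
4\kappa<14,\qquad 8\kappa<20,\qquad 16\kappa<30,\qquad \kappa^2(8\kappa-10)<12 .
$$

All three coefficients of $Z$ are therefore positive, and $s_b<0$. Next,

$$
\begin{aligned}
Y-X={}&\big[(1-\kappa)^6+\kappa^4(3-\kappa^2)\big]z^2+\big[(\kappa^{-1}+21\kappa-9)+\kappa^2\psi\big]z\\
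&+2\kappa(2-2\kappa+3\kappa^2)+6\kappa^4(2-\kappa),
\end{aligned}
$$

where

$$
\psi=(1-5\kappa)^2+\kappa^2(5-12\kappa)=1+2\kappa(15\kappa-5-6\kappa^2).
$$

The first form of $\psi$ is positive for $\kappa\le5/12$, and the second for $5/12\le\kappa\le2$. Moreover $\kappa^{-1}+21\kappa\ge2\sqrt{21}>9$. Hence $Y>X$. Since $X>0$ by hypothesis, $s_a>0$. ∎

In particular $r_ar_b-s_as_b>0$. The stable nonzero equilibria of (13) are then as follows.

| State | Stable in the sector |
|---|---|
| pattern, $I_b=0$ | $\mu>0$, $\ \mu_b/\mu<s_b/r_a$ |
| mixed state, $I_aI_b>0$ | $\mu>0$, $\ s_b/r_a<\mu_b/\mu<r_b/s_a$ |
| homogeneous oscillation, $I_a=0$ | $\mu_b>0$, $\ \mu/\mu_b<s_a/r_b$ |

The mixed state is

$$
(I_a,I_b)=\frac{(r_b\mu-s_a\mu_b,\ r_a\mu_b-s_b\mu)}{r_ar_b-s_as_b}.
$$

Its Jacobian has trace $-2(r_aI_a+r_bI_b)<0$ and determinant $4I_aI_b(r_ar_b-s_as_b)>0$.

These conclusions transfer to (1) on a ring of one critical wavelength. A smooth quasilinear parabolic system, with finitely many critical eigenvalues and the rest of its spectrum strictly damped, has a locally attracting centre manifold that inherits its symmetries [11]. Here translation and reflection symmetry keep $\arg A$ constant on that manifold, and the cubic normal form reduces to (13). By the averaging theorem [12, section 4.1], hyperbolic equilibria of (13) yield equilibria or periodic orbits of the same stability type. The table thus holds on every ray inside the sectors, sufficiently close to the codimension-2 point.

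Both pure states exist only if $\mu,\mu_b>0$. There the pattern is unstable, with growth rate $\mu_b-s_b\mu/r_a>0$ to leading order. If instead one bifurcation is subcritical, the corresponding small state is unstable from the outset. So whenever $r_ar_b\ne0$, the small pattern and the small oscillation are never simultaneously stable, for any damping, drive or sign of the anisotropy.

## 6 Summary

The character of the soft-mode bifurcation is decided for all parameters by formula (8). At each degenerate point the quadratic form in (9) is positive definite. This establishes the saddle-node line conjectured in [1], with the explicit shape (12), and the coexistence of stable homogeneous and periodic states. At the codimension-2 point, the transition between a supercritical pattern and a supercritical oscillation always passes through a mixed state.

All results are local near the bifurcation points. The stability proved on the infinite line is spectral. Stability of the mixed state is shown only for perturbations of the critical period. We have not treated the end points of the bifurcation lines.

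## Appendix A: Derivation of the coefficients and the stability proof

### A.1 Reduction and third order

Rescale the period to $2\pi$, so that $D=D_0+\eta\,\partial_x^2$ with $D_0=1+\partial_x^2$. After $M$ and $\ell$ are eliminated by (4), the stationary equations (3) define an analytic map from a neighbourhood of zero in $H^2_{per}$ to $L^2_{per}$.

At $\mu=\eta=0$ its linearization is Fredholm of index zero. The kernel consists of the first harmonics of $P$, and the cokernel of the first harmonics of the $R$-equation. Lyapunov–Schmidt reduction respects translations and reflections, so every small solution is a translate of an even one.

Write $C_j=\cos jx$ and fix the first harmonic of $P$ as $6\epsilon C_1$. The remaining scalar equation is odd in $\epsilon$ and begins with $6\epsilon\mu$. The implicit function theorem gives $\mu=f(I,\eta)$ with $I=\epsilon^2$ and $f$ analytic. By (7), $\mu(2\kappa-\mu)=\eta^2$ at $I=0$.

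Expand $P=\sum\epsilon^iP_i$ with $P_i=\sum_jP_{ij}C_j$, and likewise $R$, $M$, $\ell$. Then $P_1=-\ell_1=6C_1$ and $R_1=0$. The second order reads

$$
M_2=P_1^2/2,\qquad D_0R_2=-M_2,\qquad D_0P_2=-2\kappa R_2-(b+2)M_2 .
$$

Its solution is

$$
M_2=9+9C_2,\qquad R_2=-9+3C_2,
$$

$$
P_2=18\kappa-9(b+2)+\big(2\kappa+3(b+2)\big)C_2 .
$$

With $\mu=\mu_2\epsilon^2$, the third order of the $R$-equation is

$$
D_0R_3+6\mu_2C_1=-P_1(P_2+R_2).
$$

Its first harmonic gives $6\mu_2=45(b+3)-114\kappa$, that is, $\mu_2=19(\kappa_*-\kappa)$. Since $|A|^2=9I$, this is (8).

### A.2 Fifth order

At the degenerate point $\kappa=15y$ and $b=38y-3$. Put $\eta=\eta_2\epsilon^2$ and $\mu=\mu_4\epsilon^4$. The dependence of $b,d,n$ on $\mu$ does not affect the orders needed. We keep $d$ and $n$ as symbols until the end.

*Second order.* With $\ell_2=-P_2-bR_2-(dD_0+n)M_2$,

$$
P_{20}=9-72y,\qquad P_{22}=144y-3,
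$$

$$
\ell_{20}=414y-36-9d-9n,\qquad \ell_{22}=12-258y+27d-9n .
$$

*Third order.* We have $M_3=P_1P_2=45C_1+(432y-9)C_3$ and $R_3=\rho\,C_1+54y\,C_3$. The $P$-equation

$$
D_0P_3-6\eta_2C_1=P_1\big[\ell_2-(1+b)P_2\big]-30yR_3
$$

determines $\rho$ and $P_3=p\,C_3$:

$$
5y\rho=\eta_2-N,\qquad N=15-\tfrac92d+\tfrac{27}2n,
$$

$$
8p=18036y^2-432y-18-81d+27n .
$$

From $\ell_3=-P_3-bR_3-(dD_0+n)M_3+d\,\ell_1M_2$ we get

$$
\ell_{31}=-b\rho-45n-81d,\qquad \ell_{33}=-p-54by+(8d-n)(432y-9)-27d .
$$

*Fourth order.* Here $M_4=P_1P_3+\frac12(P_2^2+R_2^2+dM_2^2)$. The equations are $D_0R_4=F$ and $D_0P_4=K-30yR_4$, with

$$
\begin{aligned}
F&=\ell_1R_3+\ell_2R_2-M_4-\eta_2R_2'',\\
K&=\ell_1P_3+\ell_2P_2+\ell_3P_1-bM_4-\eta_2P_2''.
\end{aligned}
$$

The required harmonics are

$$
\begin{aligned}
M_{40}&=7776y^2-864y+\tfrac{171}2+\tfrac{243}4d,\\
M_{42}&=3p-10368y^2+1512y-54+81d,\\
F_0&=-3\rho-7776y^2-3249y+\tfrac{513}2+\tfrac{243}4d+\tfrac{135}2n,\\
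F_2&=-3\rho+12\eta_2-3p+10368y^2+1890y-162-351d+54n,\\
6K_0-K_2&=(45-570y)\rho+(12-576y)\eta_2+(114y-3)p\\
&\quad-2166912y^3+63180y^2+12906y-567\\
&\quad-(2349y+\tfrac{2133}2)d+(1944y-1053)n .
\end{aligned}
$$

*Fifth order.* Let $[\,\cdot\,]_1$ denote the coefficient of $C_1$. The solvability condition of the $R$-equation is

$$
6\mu_4=\eta_2\rho-[P_1(P_4+R_4)]_1+[\ell_2R_3+\ell_3R_2-P_2P_3-R_2R_3-dM_2M_3]_1 .\tag{15}
$$

The first bracket equals

$$
(6-180y)F_0-(1+10y)F_2+6K_0-K_2 .
$$

The second equals

$$
(570y-30-N)\rho-72yp-10044y^2+486y+(3969y-108)d+(351-891y)n .
$$

Insert $p$ and put $\xi=\eta_2-N=5y\rho$. Multiplying (15) by $5y$ gives

$$
2\kappa\mu_4=\xi^2+30(116y^2+19y-2)\,\xi+5yT,
$$

$$
T=383940y^3-570456y^2+64440y-1134+(243+12798y)d+(1053+18522y)n .
$$

Completing the square yields (9), with

$$
\eta_*=N-15(116y^2+19y-2),\qquad \Delta=5yT-225(116y^2+19y-2)^2 .
$$

By (5),

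$$
d=\frac{(2-19y)(19y-1)}{225y^2},\qquad n=\frac{(38y-3)(19y-1)}{15y},
$$

and substitution gives (10).

*The coefficient $\chi$.* Plane waves fix every coefficient of (11) except $\chi$. For a slowly varying amplitude $A=3\epsilon\hat A$, the factor $\eta_2$ becomes $-2i\partial$, where $\partial$ is the derivative with respect to $\epsilon^2x$. Thus $\xi=-2i\partial\hat A-N|\hat A|^2\hat A$.

In (15), terms $\hat A^2\partial\bar{\hat A}$ arise only from $\eta_2\rho$ and from the part $w\hat A^2\bar\rho$ of the two brackets. The latter comes from the mean of $P_4+R_4$ and the second harmonics of $\ell_2$ and $R_2$:

$$
w=-9(2\kappa-b-1)+\tfrac12\ell_{22}-\tfrac32(b+1).
$$

Hence $\chi=-\frac29(N+w)=\frac23(1+b)-2(d+n)$.

### A.3 Stability of the patterns

We use a Bloch-wave reduction, as developed for ordinary Turing bifurcations by Mielke and Schneider (see [13]). For the amplitude equation, the sideband matrix is triangular at the pattern of largest amplitude; this can be read off from eq. (53) of [5], and see also [3]. We show that enough of this structure survives in the full equation.

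Solve (3) for the time derivatives and write it as $\dot U=\mathcal F(U)$, with $U=(P,R)$. Let $\mathcal L$ be the linearization at an even pattern $U_*$. Its spectrum on the line is the union of the periodic spectra of

$$
\mathcal L(\sigma)=e^{-i\sigma x}\mathcal Le^{i\sigma x}=\mathcal L+i\sigma\mathcal L_1+O(\sigma^2),\qquad|\sigma|\le\tfrac12 .
$$

At the degenerate point these operators have constant coefficients and are sectorial, since $\Gamma>0$. By (7) and $\Gamma<\kappa_*$, their only spectrum in $\operatorname{Re}\lambda\ge0$ is a semisimple double zero at $\sigma=0$.

Nearby, the operators change little in the norm $H^2\to L^2$. Only two eigenvalues at small $\sigma$ therefore need attention. Let $\Pi(\sigma)$ be their spectral projection, and use the basis $\Pi(\sigma)(\cos x,0)$, $\Pi(\sigma)(\sin x,0)$.

Reflection and complex conjugation both send $\sigma$ to $-\sigma$, and $\mathcal LU_*'=0$. The reduced matrix consequently has the form

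$$
\mathcal M=\begin{pmatrix}\lambda_0-\sigma^2m_1& i\sigma m_2\\ i\sigma m_3&-\sigma^2m_4\end{pmatrix}.
$$

Here $\lambda_0$ is real, and the $m_j$ are real and analytic in $\sigma^2$, $\epsilon$, $\eta$, $\kappa$ and $c$. At the degenerate point with $\sigma=0$, eq. (7) gives $m_1=m_4=2/\kappa$ and $m_2=m_3=0$.

Differentiating $\mathcal F(U_*)=0$ with respect to $\epsilon$ gives

$$
\mathcal L\,\partial_\epsilon U_*=-2\epsilon\,\partial_If\;\partial_\mu\mathcal F(U_*).
$$

Apply $\Pi(0)$ and use $\partial\lambda/\partial\mu=1$. This yields

$$
\lambda_0=-(2+o(1))\,I\,\partial_If ,
$$

which proves the statements about perturbations of the pattern's own period.

The pattern with the largest $I$ satisfies $\partial_\eta f=0$ and $\partial_If>0$, so $\lambda_0<0$. Differentiate $\mathcal F(U_*)=0$ with respect to $k$ at fixed $I$. Because $\partial_\eta f=0$, no term from $\mu$ appears, and

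$$
\mathcal L(k\,\partial_kU_*)+\mathcal L_1U_*'=0 .
$$

Thus $V=(U_*'+i\sigma k\,\partial_kU_*)/(6\epsilon)$ satisfies $\mathcal L(\sigma)V=O(\sigma^2)$.

The vector $\Pi(\sigma)V$ has coordinates $(i\sigma v_1,v_2)+O(\sigma^2)$. Since $U_*/\epsilon$ is analytic, $v_1$ is bounded and $v_2=-1+o(1)$. The first row of $\mathcal M$ then gives $\lambda_0v_1+m_2v_2=0$ at $\sigma=0$. Hence

$$
|m_2|\le C(|\lambda_0|+\sigma^2),
$$

with $C$ uniform near the degenerate point. As $m_3=o(1)$,

$$
\det\mathcal M=\sigma^2\big[(|\lambda_0|+\sigma^2m_1)m_4+m_2m_3\big]>0\qquad(\sigma\neq0).
$$

The trace of $\mathcal M$ is real and negative. The whole spectrum therefore lies in $\operatorname{Re}\lambda<0$, apart from the translation eigenvalue at $\sigma=0$. This proves Result 2(ii). ∎

### A.4 Codimension-2 point

At $\mu=0$ and $\kappa=a\Gamma$, eqs. (3) and (4) read $LU=\frac12Q(U,U)+\mathcal N_3+\dots$, where

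$$
L(\partial_\tau,D)=\begin{pmatrix}\kappa\partial_\tau-D&-\partial_\tau-2\kappa\\ \partial_\tau&\kappa\partial_\tau-D\end{pmatrix},
$$

$$
Q(U,V)=(U\cdot V)\,(b,1)+(U_1+bU_2)V+(V_1+bV_2)U,
$$

$$
\mathcal N_3=d\,(MJ\dot U-\dot MJU)+\big[(dD+n)M-\kappa d\dot M+d(P\dot R-R\dot P)\big]U .
$$

Here $M=U\cdot U/2$ and $J(P,R)=(-R,P)$. The dot product is bilinear, and numerical subscripts denote components.

The soft eigenvector is $U_a=(1,0)$, with left eigenvector $(0,1)$. With $\lambda^2=-1/G$, the hard eigenvector is $U_b=(1-\kappa\lambda,\lambda)$, with left eigenvector $W=(\lambda,1-\kappa\lambda)$. Pairing left and right eigenvectors through the coefficient matrix of $\partial_\tau$ gives 1 and 2, respectively.

The second-order responses solve

$$
\begin{aligned}
L(0,1)V^{a}&=Q(U_a,U_a),& L(0,1)V^{b}&=Q(U_b,\bar U_b),\\
L(\lambda,0)V^{ab}&=Q(U_a,U_b),& L(2\lambda,1)V^{bb}&=\tfrac12Q(U_b,U_b).
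\end{aligned}
$$

The determinants are $1$, $1$, $2\kappa\lambda-1$ and $-3$. With $j=(b-\kappa)/G$,

$$
V^{a}=(2\kappa-b-2,\,-1),\qquad V^{b}=2\,(2\kappa-b-1+3\kappa j,\,-1-j),
$$

$$
\begin{aligned}
-HV^{ab}_1={}&-b\kappa(1+\kappa)-1+\kappa-6\kappa^2+6\kappa^3\\
&+\lambda\big[b(\kappa-2\kappa^2+3\kappa^3)+1+2\kappa+5\kappa^2+8\kappa^3+2\kappa^4\big],\\
-HV^{ab}_2={}&b(1+\kappa)+\kappa-\kappa^2+\lambda\big[b(-1+2\kappa-3\kappa^2)-2+\kappa-8\kappa^2+3\kappa^3\big],\\
-3GV^{bb}_1={}&b(2\kappa^2-5\kappa)-3+2\kappa+6\kappa^2\\
&+\lambda\big[b(\kappa^3+\kappa^2+\kappa-3)+8\kappa-2\kappa^2+4\kappa^3-2\kappa^4\big],\\
-3GV^{bb}_2={}&b(3-2\kappa)-7\kappa+2\kappa^2+\lambda\big[-4\kappa b+\kappa^3+\kappa^2+\kappa-3\big].
\end{aligned}
$$

The resonant third-order terms give

$$
\begin{aligned}
-s_a&=Q(U_a,V^{b})_2+2\operatorname{Re}Q(\bar U_b,V^{ab})_2-\frac{2\kappa(n+d)}G,\\
-2s_b&=\operatorname{Re}W\cdot\big[Q(U_b,V^{a})+2Q(U_a,V^{ab})\big]+\frac{2\kappa(2n+d)}G,\\
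-2r_b&=\operatorname{Re}W\cdot\big[Q(U_b,V^{b})+Q(\bar U_b,V^{bb})\big]+\frac{4\kappa n}G+\frac{6\kappa^3d}{G^2}.
\end{aligned}\tag{16}
$$

The terms in $n$ and $d$ come from $\mathcal N_3$. To obtain them, note that the coefficients of $|A|^2$, $|B|^2$, $AB$, $B^2$ are $1$, $2$, $1-\kappa\lambda$, $-\kappa\lambda$ in $M$. In $P\dot R-R\dot P$ they are $0$, $4\lambda^2$, $\lambda^2$, $0$.

The quadratic contributions are

$$
\begin{aligned}
\tfrac12G\,Q(U_a,V^{b})_2={}&b(-2+3\kappa-\kappa^2)-2+3\kappa-5\kappa^2+2\kappa^3,\\
\tfrac12GH\operatorname{Re}Q(\bar U_b,V^{ab})_2={}&b^2(1-2\kappa+3\kappa^2)+b(2-3\kappa+12\kappa^2-7\kappa^3+2\kappa^4)\\
&+1-3\kappa+7\kappa^2-11\kappa^3+8\kappa^4-2\kappa^5,\\
G\operatorname{Re}W\cdot Q(U_b,V^{a})={}&b^2(1-\kappa)+b(2-10\kappa+2\kappa^2)-3-5\kappa+6\kappa^2,\\
-GH\operatorname{Re}W\cdot Q(U_a,V^{ab})={}&b^2(1-3\kappa+5\kappa^2-3\kappa^3)+b(2-6\kappa+10\kappa^2-22\kappa^3)\\
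&-3-3\kappa-15\kappa^2-11\kappa^3+8\kappa^5,
\end{aligned}
$$

together with

$$
\operatorname{Re}W\cdot Q(U_b,V^{b})=\frac{2\Theta}{G^2},\qquad \operatorname{Re}W\cdot Q(\bar U_b,V^{bb})=-\frac{\Theta}{G^2},
$$

$$
\begin{aligned}
\Theta={}&b^2(2-7\kappa+4\kappa^2-\kappa^3)+b(-8\kappa+18\kappa^2-12\kappa^3+2\kappa^4)\\
&-2-\kappa+2\kappa^2-11\kappa^3+6\kappa^4 .
\end{aligned}
$$

Inserting these and (5) into (16), with $b=(z-1)/(z+1)$, gives (14).
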